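\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{maintheorem*}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Co}{\mathbb{C}}
\newcommand{\Vop}{\mathbb{V}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\of}{\subseteq}
\newcommand{\restrict}{\upharpoonright}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\AD}{\mathrm{AD}}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\GBC}{\mathrm{GBC}}
\newcommand{\KM}{\mathrm{KM}}
\newcommand{\ETR}{\mathrm{ETR}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\Add}{\mathrm{Add}}
\DeclareMathOperator{\ran}{ran}
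\DeclareMathOperator{\tc}{tc}

\title[Determinacy can be preserved by forcing that adds reals]{The axiom of determinacy can be preserved by forcing that adds reals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It is consistent, relative to large cardinals, that a set forcing adds new reals and yet preserves the axiom of determinacy, together with dependent choice and the entire theory of the reals and sets of reals. This answers a question of Ikegami and Trang. Forcing can also create determinacy: if $\AD$ is consistent, then it can be forced over a model of $\ZF+\DC$ whose reals are well-orderable. In contrast, open class determinacy, which Hamkins and Woodin showed to be preserved by forcing, cannot be created by tame class forcing, although Kelley-Morse set theory can.
\end{abstract}

\maketitle

\section{Introduction}

Determinacy hypotheses measure strength throughout set theory, from the theories of classes just above G\"odel-Bernays set theory $\GBC$ up to the full \emph{axiom of determinacy} $\AD$. It is therefore a basic problem to know how they respond to forcing. Hamkins and Woodin \cite{HW18} gave a clean answer at the lower end of this range: open determinacy for class games survives every pre-tame class forcing.

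At the upper end, the known results mostly point the other way. Adding a Cohen real destroys $\AD$. Chan and Jackson \cite{CJ21} showed that so does every nontrivial well-orderable forcing of size less than $\Theta$ and, if $\Theta$ is regular, every nontrivial forcing that is a surjective image of $\R$. Ikegami and Trang \cite{IT23} removed the regularity assumption. They also showed, assuming $\AD^+$ and $V=L(P(\R))$, that every forcing which increases $\Theta$ destroys $\AD$. Some nontrivial forcing notions do preserve $\AD$, and examples are given in \cite{IT23}, but they add no reals. Ikegami and Trang left open the question that had motivated their work.

\begin{question}[Ikegami and Trang]\label{Q.preserve}
Can a forcing notion add a new real while preserving $\AD$?
\end{question}

This arose as a test case for the existence under $\AD$ of an elementary embedding $j:V\to V[G]$ with critical point $\omega_1^V$. With the axiom of choice, there is no nontrivial embedding of the universe into a set-forcing extension \cite{HKP12}.

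Every preservation theorem also suggests a converse question.

\begin{question}\label{Q.create}
Can forcing create determinacy? That is, can $\AD$, or open class determinacy, fail in a model and hold in a forcing extension? Can forcing create the stronger axioms of second-order set theory?
\end{question}

The main theorem answers both questions.

\begin{maintheorem*}\
\begin{enumerate}
\item If $\ZF+\AD_\R$ is consistent, then there is a model $M$ of $\ZF+\DC+\AD$ with a set-forcing extension $M[G]$ that has new reals and again satisfies $\ZF+\DC+\AD$. Moreover, $M[G]$ has an elementary embedding
$$j:\langle\omega,\R,P(\R)\rangle^M\to\langle\omega,\R,P(\R)\rangle^{M[G]}.$$
\item If $\ZF+\AD$ is consistent, then there is a model of $\ZF+\DC$ whose reals are well-orderable and which has a set-forcing extension satisfying $\ZF+\DC+\AD$.
\item Open class determinacy cannot be created by tame class forcing over a model of $\GBC$. But if there is a transitive model of $\ZFC$ with an inaccessible cardinal, then some model of $\GBC$ in which $\Delta^1_1$-comprehension fails has a tame class-forcing extension satisfying Kelley-Morse set theory $\KM$ and class dependent choice.
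\end{enumerate}
\end{maintheorem*}

For statement~1 we use only $\AD+\DC_\R$ and a normal fine measure on $P_{\omega_1}(\R)$. By a theorem of Woodin, this has the consistency strength of $\omega^2$ Woodin cardinals (see \cite{Tra15}). Statement~3 shows that, among the theories in the hierarchy of \cite{HW18}, open class determinacy is the strongest one on which a model and its tame extensions must agree.

Statements 1 and 2 rest on theorem~\ref{T.realize}, a general result showing that in $\ZF$, set forcing can lead from a copy of $\HOD$ to a copy of the universe, up to any prescribed rank. The idea is to use Vop\v{e}nka forcing to add a generic listing of the desired sets. Ordinarily the listing is indexed by ordinals, so that it well-orders the reals and destroys $\AD$. We index it instead by a set of high rank that cannot be well-ordered. The listed sets then appear, and nothing else of low rank does.

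The ingredients have antecedents. The direct limit of Vop\v{e}nka algebras is the tool with which Woodin presents $L(\R)$ as a symmetric extension of its $\HOD$ (see \cite{SW16}, and \cite{Gri75} for the general theory). Forcing indexed by a set that is not well-orderable was used by Monro \cite{Mon83} and by Karagila and Schlicht \cite{KS20}. Closest in spirit is the work of Blass and \v{S}\v{c}edrov \cite{BS89}, following Freyd, in which symmetric models occur as the pure parts of forcing extensions of permutation models. Replacing atoms by generic sets of high rank is the idea of Jech and Sochor (see \cite{Jec73}).

Two matters remain open. We do not know the optimal hypothesis for statement~1. Also, although our embedding moves $\omega_1$, as coded by a prewellorder of reals, it acts only on reals and sets of reals. We do not obtain an embedding of all of $M$ into $M[G]$.

\section{Background on determinacy and dependent choice}

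We work in $\ZF$ until section~\ref{S.classes}. For a model $M$, we write $M_\theta$ for $V_\theta^M$. The least inner model having $a$ as an element is $L(a)$. Generic filters may be understood in the usual way, by starting from a countable model. Inner models and well-foundedness are then understood inside a common generic extension.

Reals are elements of $\omega^\omega$. The \emph{third-order arithmetic} of a model is its structure $\langle\omega,\R,P(\R)\rangle$, with the arithmetic operations, evaluation of reals, and membership of reals in sets. A tree of finite sequences is \emph{pruned} if it is nonempty and has no terminal nodes. The principle $\DC_A$ says that every pruned tree on $A$ has an infinite branch, and $\DC$ says this for all $A$. Both $\AD$ and $\DC_\R$ are sentences of third-order arithmetic. Under $\AD$, every well-orderable set of reals is countable, and $L(\R)$ satisfies $\AD+\DC$ by Kechris \cite{Kec84}.

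A set $A$ is a \emph{seed} for a model if every nonempty set there is a surjective image of $\beta\times A$ for some ordinal $\beta$. This is Blass's notion of small violations of choice \cite{Bla79}. The set $\tc(\{a\})^{<\omega}$ is a seed for $L(a)$. A seed remains a seed after set forcing, because every nonempty set of the extension is the image of a set of names.

\begin{observation}\label{O.DC}
If $A$ is a seed and $\DC_A$ holds, then $\DC$ holds.
\end{observation}

\begin{proof}
By pulling back along a surjection, it suffices to consider a pruned tree $T$ on $\beta\times A$. Keep only the nodes in which, for each entry $(\xi,a)$, the ordinal $\xi$ is least such that $(\xi,a)$ can follow the preceding entries in $T$. This subtree is pruned, and its nodes are determined by their second coordinates. So it is isomorphic to a pruned tree on $A$.
\end{proof}

Let $P_{\omega_1}(\R)$ be the set of countable sets of reals. Given a countably complete ultrafilter $\mu$ on it, we say \emph{almost all} in the sense of $\mu$. It is a \emph{normal fine measure} if
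\begin{itemize}
\item every real belongs to almost all $\sigma$, and
\item whenever $\emptyset\neq F(\sigma)\of\sigma$ for almost all $\sigma$, some one real belongs to $F(\sigma)$ for almost all $\sigma$.
\end{itemize}
The second condition gives closure under diagonal intersections: if for each real $x$ a property $P(x,\sigma)$ holds for almost all $\sigma$, then almost all $\sigma$ satisfy $P(x,\sigma)$ for every $x\in\sigma$. In particular, almost all $\sigma$ are closed under pairing of reals. The axiom $\AD_\R$ of determinacy for games on the reals implies $\DC_\R$, and Solovay \cite{Sol78} proved that it provides a normal fine measure.

\section{Background on Vop\v{e}nka forcing}\label{S.vopenka}

Fix a model $N$ of $\ZF$, a parameter $z\in N$ and a transitive set $Z\in N$. Call a set \emph{$Z$-definable} if it is definable in $N$ from ordinals, $z$, $Z$ and finitely many elements of $Z$. The hereditarily $Z$-definable sets form an inner model $W=\HOD_z(Z)$ of $\ZF$ with $Z\in W$. When $Z=\emptyset$, it satisfies $\ZFC$.

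There is a surjection from $\Ord\times Z^{<\omega}$ onto the $Z$-definable sets that is definable from $z$ and $Z$. It follows that $Z^{<\omega}$ is a seed for $W$. We call the preimages of a set its \emph{codes}. A $Z$-definable set of $Z$-definable sets has a set of codes in $W$, and $Z$-definable relations pull back to relations on codes that belong to $W$. We shall use codes without comment, so that our forcing notions are officially preorders on codes.

Let $Y=N_\theta$, where $\theta>\omega$ is a limit ordinal, and let $Y^\alpha$ always be computed in $N$. For a limit ordinal $\lambda$, we have two forcing notions. The first, $\Q_\lambda\in N$, consists of the functions in $N$ from a bounded subset of $\lambda$ into $Y$, ordered by extension. It adds a surjection $g:\lambda\to Y$ whose proper initial segments lie in $N$. The second, $\Vop_\lambda\in W$, consists of the pairs $(\alpha,B)$, where $\alpha<\lambda$ and $B\of Y^\alpha$ is nonempty and $Z$-definable. Its order is
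$$(\beta,B')\leq(\alpha,B)\iff \beta\geq\alpha\text{ and }y\restrict\alpha\in B\text{ for all }y\in B'.$$
The next lemma is the usual Vop\v{e}nka argument.

\begin{lemma}\label{L.vopenka}
If $g:\lambda\to Y$ is $N$-generic for $\Q_\lambda$, then
$$G_g=\{(\alpha,B)\in\Vop_\lambda\mid g\restrict\alpha\in B\}$$
is a $W$-generic filter, and $g,Y\in W[G_g]$.
\end{lemma}

\begin{proof}
It is clear that $G_g$ is a filter. Let $D\in W$ be dense in $\Vop_\lambda$. For $\alpha<\lambda$, let $B$ be the set of $y\in Y^\alpha$ that do not extend to a member of $B'$ for any $(\beta,B')\in D$. This set is $Z$-definable. If it were nonempty, there would be $(\beta,B')\in D$ below $(\alpha,B)$, and any member of $B'$ would contradict the definition of $B$. So $B$ is empty for every $\alpha$. Thus $\bigcup\{B'\mid(\beta,B')\in D\}$ is dense in $\Q_\lambda$, and so $G_g$ meets $D$.

The filter $G_g$ tells us for which $i,k<\lambda$ we have $g(i)\in g(k)$. Since $g$ maps onto the transitive set $Y$, it is recovered from this well-founded relation by the recursion $g(k)=\{g(i)\mid g(i)\in g(k)\}$. So $g$ and its range $Y$ belong to $W[G_g]$.
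\end{proof}

We also need a familiar fact about mutual genericity.

\begin{observation}\label{O.mutual}
Suppose that $M_0$ is an inner model of $M_1$ and that $K$ is $M_1$-generic for a forcing notion in $M_0$. If $a\of M_0$ and $a\in M_0[K]\cap M_1$, then $a\in M_0$.
\end{observation}

\begin{proof}
Take a name $\dot a\in M_0$ for $a$, and $p\in K$ forcing $\dot a=\check a$ over $M_1$. Then $a=\{w\in M_0\mid p\Vdash\check w\in\dot a\}$, and the atomic forcing relation is absolute.
\end{proof}

\section{Creation of determinacy by forcing}

We now prove the general theorem behind statements 1 and 2.

\begin{theorem}\label{T.realize}
Suppose that $N=L(Y)$ is a model of $\ZF$, where $Y=N_\theta$ and $\theta>\omega$ is a limit ordinal. Let $z\in N$, let $Z\in Y$ be transitive, and let $W=\HOD_z(Z)^N$. Then in a set-forcing extension of $N$ there are an inner model $M$ of $\ZF$ and a set-forcing extension $M[G]$ of it such that:
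\begin{enumerate}
\item $M_\theta=W_\theta$ and $W_{\theta+1}\of M$.
\item $M[G]_\theta=N_\theta$.
\item If $N$ and $W$ satisfy $\DC$, then so do $M$ and $M[G]$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{The index set.} Let $H=\HOD_z(\emptyset)^N$, which is a model of $\ZFC$ contained in $W$. Apply lemma~\ref{L.vopenka} with length $\omega$ and with $\emptyset$ in place of $Z$. If $g_0:\omega\to Y$ is $N$-generic, then $H[G_{g_0}]$ contains $g_0$ and $Y$. Since $N=L(Y)$, we get
$$N[g_0]=H[G_{g_0}].$$
Every regular cardinal of $H$ larger than this Vop\v{e}nka forcing remains regular in $N[g_0]$, and so is regular in $N$. Fix an uncountable such cardinal $\lambda$.

Let $\Co$ be the forcing of $H$ consisting of the partial functions from $\lambda\times\lambda$ to $2$ of size less than $\lambda$. Let $(K,g)$ be $N$-generic for $\Co\times\Q_\lambda$. The filter $K$ provides a sequence $\vec c=\langle c_i\mid i<\lambda\rangle$ of distinct subsets of $\lambda$. We claim that it adds no small sets.

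\smallskip
\begin{itemize}
\item[$(*)$] If $a\in N[K]$ is a subset of $Y$ or an $\omega$-sequence of elements of $N$, then $a\in N$. If in addition $a\in W[K]$ and $a\of W$, then $a\in W$.
\end{itemize}
\smallskip

To see this, take $g_0$ generic over $N[K]$, so that $K$ is generic over $N[g_0]=H[G_{g_0}]$. In $H$, the forcing $\Co$ is ${<}\lambda$-closed and the Vop\v{e}nka forcing has size less than $\lambda$. By Easton's lemma, $K$ adds no $\omega$-sequences to $N[g_0]$. Since $Y$ is countable there, in either case $a\in N[g_0]$. Now apply observation~\ref{O.mutual}, first to $N\of N[g_0]$ and then to $W\of N$. This proves $(*)$.

Let $I\in H$ be the set of all injections $e:\alpha\to\lambda$ in $H$ with $\alpha<\lambda$. Each has bounded range. Put
$$X=\{c_i\mid i<\lambda\}\qquad\text{and}\qquad E=\{\vec c\circ e\mid e\in I\},$$
and define the surjection $f:X\to Y$ by $f(c_i)=g(i)$. Our ground model will have $E$, and the forcing will add $f$. Neither model will be given $\vec c$.

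\smallskip
\emph{The ground model and the forcing.} For $(\alpha,B),(\beta,B')\in\Vop_\lambda$ and $e:\alpha\to\beta$ in $I$, consider the relation
$$y\circ e\in B\quad\text{for all }y\in B'.$$
It is $Z$-definable, and so belongs to $W$ as a relation on codes. Fix a regular cardinal $\gamma>\lambda,\theta$ of $N$ so large that $I$, $\Vop_\lambda$ and this relation are elements of $W_\gamma$. Let
$$M=L(W_\gamma,E).$$
Then $W_\gamma\of M\of W[K]$. An element of least rank in $M_\theta\setminus W$ would be a subset of $W_\theta\of Y$, contrary to $(*)$. This proves statement~1.

Let $\P$ consist of the pairs $(s,B)$, where $s\in E$ has domain $\alpha$ and $(\alpha,B)\in\Vop_\lambda$. Such a condition asserts that $f\circ s\in B$. Accordingly, define
$$(t,B')\leq(s,B)\iff\ran s\of\ran t\text{ and }y\circ t^{-1}\circ s\in B\text{ for all }y\in B'.$$
When $\ran s\of\ran t$, the map $t^{-1}\circ s$ is in $I$. So this order can be computed from $E$ and the relation above, and $\P\in M$. Let
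$$G=\{(s,B)\in\P\mid f\circ s\in B\}.$$

In $W[K]$, the map $(\alpha,B)\mapsto(\vec c\restrict\alpha,B)$ embeds $\Vop_\lambda$ into $\P$. Its image is dense, because if $s=\vec c\circ e$ and $\ran e\of\beta<\lambda$, then
$$\bigl(\vec c\restrict\beta,\ \{y\in Y^\beta\mid y\circ e\in B\}\bigr)\leq(s,B).$$
The set on the left is nonempty since $e$ is injective. The same inequality shows that $G$ is the filter generated by the image of $G_g$. Now $G_g$ is $W$-generic by lemma~\ref{L.vopenka}, and $K$ is generic over $N[g]$, which includes $W[G_g]$. By the product lemma, $G_g$ is $W[K]$-generic. Hence $G$ is $W[K]$-generic, and in particular $M$-generic.

We claim that
$$M[G]=L(Y,E,f).$$
For distinct $x,x'\in X$, we have $f(x)\in f(x')$ just in case $G$ contains the condition $\bigl(\langle x,x'\rangle,\{y\in Y^2\mid y(0)\in y(1)\}\bigr)$. So $M[G]$ recovers $f$ and $Y$ by recursion, as in lemma~\ref{L.vopenka}. Conversely, $L(Y,E,f)$ includes $N$, and therefore $M$. It can compute $G$ from $f$ and the decoding of the codes, which is available in $N$.

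\smallskip
\emph{The extension has no other sets of low rank.} Suppose that $a\in M[G]$ and $a\of Y$. The set $a$ is definable in $L(Y,E,f)$ from ordinals and finitely many elements of $\tc(\{Y,E,f\})$. Each of these is definable from $E$, $f$, a proper initial segment of $\vec c$ and an element of $N$. So there are $\alpha<\lambda$, $v\in N$ and a formula $\varphi$ with
$$a=\{y\in Y\mid N[K,g]\models\varphi(y,E,f,\vec c\restrict\alpha,v)\}.$$
Let $\varphi_y$ be the corresponding sentence of the forcing language for $\Co\times\Q_\lambda$.

A permutation $\pi\in H$ of $\lambda$ that fixes $\alpha$ and a final segment pointwise induces an automorphism of $\Co\times\Q_\lambda$ in $N$, by moving the indices of the $c_i$ and the arguments of $g$ together. This does not change $E$, $f$ or $\vec c\restrict\alpha$. It therefore preserves the set of conditions forcing $\varphi_y$.

Write $r\restrict\alpha$ for the part of a condition $r\in\Co\times\Q_\lambda$ that concerns indices below $\alpha$. If $r$ forces $\varphi_y$, then so does $r\restrict\alpha$. Otherwise, some $r'\leq r\restrict\alpha$ forces $\neg\varphi_y$. Choose $\beta<\lambda$ above $\alpha$ and above all indices used by $r$ and $r'$. Let $\pi$ exchange the interval $[\alpha,\beta)$ with the interval of the same order type beginning at $\beta$. Then $\pi(r)$ forces $\varphi_y$ and is compatible with $r'$, a contradiction.

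It follows that $y\in a$ if and only if $(p,g\restrict\alpha)$ forces $\varphi_y$ for some $p\in K$. Since $g\restrict\alpha\in N$, this shows that $a\in N[K]$. So $a\in N$ by $(*)$. An element of least rank in $M[G]_\theta\setminus Y$ would be such a set $a$, and would therefore belong to $N_\theta=Y$. This proves statement~2.

\smallskip
\emph{Dependent choice.} Assume that $N$ and $W$ satisfy $\DC$. The sets $Y$ and $Z^{<\omega}$ are seeds for $N[K]$ and $W[K]$, respectively. Trees on them are subsets of $Y$, and so are not new, by $(*)$. Thus $N[K]$ and $W[K]$ satisfy $\DC$, by observation~\ref{O.DC}. By $(*)$ and the regularity of $\lambda$, the forcing $\Q_\lambda$ is countably closed in $N[K]$. So $g$ adds no $\omega$-sequences to $N[K]$. It well-orders the seed $Y$, and hence $N[K,g]$ satisfies $\ZFC$.

Any finitely many elements of $E$ have the form $t\circ e$ for a single $t\in E$ and various $e\in I$. Consequently $W_\gamma\times E$ is a seed for $M$, and $N_\gamma\times E$ is a seed for $M[G]=L(Y,E,f)$.

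A pruned tree in $M$ on $W_\gamma\times E$ has a branch $\langle(w_n,\vec c\circ e_n)\mid n<\omega\rangle$ in $W[K]$. By $(*)$, the sequence $\langle(w_n,e_n)\mid n<\omega\rangle$ is in $W$, and so it is in $W_\gamma$, since $\gamma$ is regular. The ranges of the $e_n$ are bounded by a single $\alpha<\lambda$. The branch can be computed from this sequence and $\vec c\restrict\alpha\in E$, and so it belongs to $M$.

Likewise, a pruned tree in $M[G]$ on $N_\gamma\times E$ has a branch in $N[K,g]$. That branch is in $N[K]$, so it is computed from a sequence in $N$ and some $\vec c\restrict\alpha$. It therefore belongs to $M[G]$. Observation~\ref{O.DC} now gives statement~3.
\end{proof}

\begin{corollary}
Let $U$ be any countable model of $\ZF$, and let $\theta>\omega$ be a limit ordinal of $U$. Then there is a model $M$ of $\ZF$ in which $M_\theta$ is well-orderable, with a set-forcing extension $M[G]$ such that $M[G]_\theta=U_\theta$.
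\end{corollary}

\begin{proof}
Apply theorem~\ref{T.realize} to $N=L(U_\theta)$, with $z=Z=\emptyset$. Then $W$ satisfies $\ZFC$, and a well-order of $W_\theta$ is an element of $W_{\theta+1}\of M$.
\end{proof}

In particular, we obtain statement~2 of the main theorem. Its hypothesis is plainly optimal.

\begin{corollary}
If $\ZF+\AD$ is consistent, then there is a model of $\ZF+\DC$ in which the reals are well-orderable and some set forcing forces $\DC+\AD$.
\end{corollary}

\begin{proof}
Let $N$ satisfy $\AD+\DC+V=L(\R)$. Apply theorem~\ref{T.realize} with $\theta=\omega+\omega$ and $z=Z=\emptyset$. The reals of $M$ are well-orderable, while $M[G]$ has the same third-order arithmetic as $N$. Both models satisfy $\DC$. Finally, restrict $\P$ below a condition in $G$ that forces $\DC+\AD$.
\end{proof}

\section{Preservation of determinacy by forcing}

To answer question~\ref{Q.preserve}, we should like to apply theorem~\ref{T.realize} when $W$ is itself a model of determinacy, but has fewer reals than $N$.

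Assume $\ZF+\AD+\DC_\R$, and let $\mu$ be a normal fine measure on $P_{\omega_1}(\R)$. Pass to the inner model $N=L(\R)[\mu]$, replacing $\mu$ by $\mu\cap N$. The assumptions continue to hold there. Every set of $N$ is definable in $N$ from $\mu$, ordinals and a real. So $\R$ is a seed for $N$, and $\DC$ holds. Also $N=L(N_{\omega+\omega})$. We work in $N$.

For each countable $\sigma\of\R$, let
$$W^\sigma=\HOD_\mu(\tc(\{\sigma\})).$$
Let $\cT$ be the third-order arithmetic of $N$, and let $\cT^\sigma$ be that of $W^\sigma$. Say that a finite tuple $\vec A$ of sets of reals is \emph{good for $\sigma$} if the reals of $W^\sigma$ are exactly the members of $\sigma$, each $A_i\cap\sigma$ is in $W^\sigma$, and
$$\cT\models\varphi(\vec x,\vec A)\iff\cT^\sigma\models\varphi(\vec x,\vec A\cap\sigma)$$
for every formula $\varphi$ and every tuple $\vec x$ of numbers and members of $\sigma$. Here $\vec A\cap\sigma$ is the tuple of the sets $A_i\cap\sigma$.

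The next lemma is a form of the \L o\'s theorem. Ultraproducts of this kind are a standard tool in the work of Woodin and Trang on these models (see \cite{Tra15}).

\begin{lemma}\label{L.los}\
\begin{enumerate}
\item Given sets $P_\sigma\of W^\sigma$ that are nonempty for almost all $\sigma$, there is a function choosing an element of $P_\sigma$ for almost all $\sigma$.
\item Given sets $A_\sigma\of\sigma$, there is $A\of\R$ with $A_\sigma=A\cap\sigma$ for almost all $\sigma$.
\item Every finite tuple of sets of reals is good for almost all $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
For statement~1, let $F(\sigma)$ be the set of $x\in\sigma$ such that some member of $P_\sigma$ is ordinal-definable from $\mu$, $\sigma$ and $x$. This is nonempty for almost all $\sigma$, by closure under pairing. By normality, one real $x$ serves for almost all $\sigma$. Choose the least such member of $P_\sigma$ in the canonical well-order of the sets ordinal-definable from $\mu$, $\sigma$ and $x$.

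For statement~2, let $A$ be the set of reals that belong to $A_\sigma$ for almost all $\sigma$. If $A_\sigma$ and $A\cap\sigma$ differed for almost all $\sigma$, then by normality a single real would almost always witness the difference. This contradicts the definition of $A$.

For statement~3, suppose first that $W^\sigma$ has a real outside $\sigma$ for almost all $\sigma$. Choose such reals $y_\sigma$ by statement~1. By countable completeness, applied to each coordinate, $y_\sigma$ is almost always equal to one real $y$. But $y\in\sigma$ for almost all $\sigma$, a contradiction. So the reals of $W^\sigma$ are almost always exactly $\sigma$. Next, each $A\of\R$ is ordinal-definable from $\mu$ and some real $x$, and so $A\cap\sigma\in W^\sigma$ whenever $x\in\sigma$.

We now show by induction on $\varphi$, for all $\vec x$ and $\vec A$, that $\cT\models\varphi(\vec x,\vec A)$ if and only if $\cT^\sigma\models\varphi(\vec x,\vec A\cap\sigma)$ for almost all $\sigma$. We treat equality of sets as defined by extensionality. The atomic and Boolean cases are immediate. An existential witness in $\cT$ yields a witness in almost every $\cT^\sigma$, by the previous paragraph. Conversely, suppose that almost every $\cT^\sigma$ has a witness. For a number quantifier, countable completeness gives a common witness, and for a real quantifier, normality does. For a set quantifier, statements 1 and 2 give one set $A$ such that $A\cap\sigma$ is almost always a witness. In each case the induction hypothesis applies.

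Finally, diagonal intersections and countable completeness show that, for a given $\vec A$, almost every $\sigma$ works simultaneously for all $\varphi$ and all $\vec x$ from $\omega\cup\sigma$.
\end{proof}

This already shows that almost every $W^\sigma$ satisfies $\AD$. To obtain an embedding, we use an open game.

\begin{lemma}\label{L.embedding}
For almost all $\sigma$, there is an elementary embedding $j:\cT^\sigma\to\cT$ that is the identity on numbers and reals.
\end{lemma}

\begin{proof}
Consider any $\sigma$ for which the empty tuple is good, and play the following game.
$$\begin{array}{rccccccc}
\mathrm{I}\quad & A_0' & & A_1' & & A_2' & & \cdots\\
\mathrm{II}\quad & & A_0 & & A_1 & & A_2 & \cdots
\end{array}$$
Player I plays subsets $A_n'$ of $\sigma$ in $W^\sigma$. Player II must answer with $A_n\of\R$ such that $A_n\cap\sigma=A_n'$ and $\langle A_0,\ldots,A_n\rangle$ is good for $\sigma$, and loses if unable to do so. Assign ordinal game values to good tuples as usual: a tuple has value at most $\xi$ if player I has a move after which every legal answer gives a tuple of value less than $\xi$. From a tuple with no value, player II can answer any move so as to reach another tuple with no value.

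We claim that the empty tuple has no value, for almost all $\sigma$. Suppose that some tuple $\vec A$ is good and has a value for almost all $\sigma$. By lemma~\ref{L.los}, we may choose value-reducing moves $A'_\sigma$ for player I, and find one set $A$ with $A'_\sigma=A\cap\sigma$ for almost all $\sigma$. By the same lemma, $\vec A{}^\frown A$ is almost always good. It therefore almost always has a smaller value than $\vec A$. If the claim failed, we could start with the empty tuple and use $\DC$ to repeat this step $\omega$ many times. By countable completeness, a single $\sigma$ would work at every step, giving an infinite descending sequence of ordinals.

Fix $\sigma$ as in the claim. The set $P(\sigma)\cap W^\sigma$ is a surjective image of some $\beta\times\sigma^{<\omega}$. Since $\sigma$ is countable, it is well-orderable and injects into $\R$. By $\AD$, it is countable. Let player I enumerate it without repetition, and use $\DC$ to have player II remain among the tuples with no value. Since every finite part of the play is good, setting $j(A_n')=A_n$ gives the embedding.
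\end{proof}

\begin{theorem}\label{T.preserve}
Suppose that $\ZF+\AD+\DC_\R$ is consistent with the existence of a normal fine measure on $P_{\omega_1}(\R)$. Then there is a model $M$ with a set-forcing extension $M[G]$ such that:
\begin{enumerate}
\item Both $M$ and $M[G]$ satisfy $\ZF+\DC+\AD$.
\item The set $\R^M$ is countable in $M[G]$. In particular, the forcing adds reals.
\item In $M[G]$ there is an elementary embedding of the third-order arithmetic of $M$ into that of $M[G]$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $N$ as above, with $\sigma$ and $j$ as in lemma~\ref{L.embedding}, where $\sigma$ is the set of reals of $W^\sigma$. By elementarity, $W^\sigma$ satisfies $\AD+\DC_\R$. Its seed $\tc(\{\sigma\})^{<\omega}$ is a surjective image of its reals, and so it satisfies $\DC$.

Apply theorem~\ref{T.realize} with $\theta=\omega+\omega$, $z=\mu$ and $Z=\tc(\{\sigma\})$. Both resulting models satisfy $\ZF+\DC$. The third-order arithmetic of $M$ is $\cT^\sigma$, and that of $M[G]$ is $\cT$, so both satisfy $\AD$. The embedding $j$ and an enumeration of $\sigma=\R^M$ belong to $N_{\omega+\omega}$, and therefore to $M[G]$.
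\end{proof}

By restricting below a condition, we may assume that these properties hold for every generic filter. Solovay's theorem provides the hypothesis from the consistency of $\ZF+\AD_\R$, and so this proves statement~1 of the main theorem.

\section{Creation of class principles by forcing}\label{S.classes}

Let us return to the second-order setting of \cite{HW18}, where global choice holds. Open class determinacy asserts that every open game of length $\omega$, with moves from an arbitrary class, has a winning class strategy. By Gitman and Hamkins \cite{GH17}, it implies the principle $\ETR$, that first-order recursions along class well-orders have solutions. Tame class forcing preserves $\GBC$ and has class forcing relations for first-order formulas.

\begin{theorem}\label{T.down}
Assume $\GBC$. If open class determinacy holds in a tame class-forcing extension $V[G]$, then it holds in $V$.
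\end{theorem}

\begin{proof}
Consider a game of $V$ with moves from a nonempty class $X$, which player I wins on reaching a position in the class $A\of X^{<\omega}$. This game is determined in $V[G]$.

Suppose first that some $p\in G$ forces that $\dot\tau$ is a winning strategy for player II. In $V$, take the class of positions that some $q\leq p$ forces to accord with $\dot\tau$. This class contains the empty position, avoids $A$, is closed under the moves of player I, and always leaves a move for player II. So player II wins in $V$ by staying within it.

Suppose next that player I has a winning strategy $\tau$ in $V[G]$. For a class $U$ of positions, let $\Phi(U)$ consist of the positions in $A$, those where player I is to move and some move leads into $U$, and those where player II is to move and every move leads into $U$. This operation is monotone, and it is absolute between $V$ and its extensions.

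In $V[G]$, the positions that accord with $\tau$ and have no proper initial segment in $A$ form a well-founded tree. Let $\Gamma$ be its Kleene-Brouwer order, and use $\ETR$ to define $U_\gamma=\Phi(\bigcup_{\beta<\gamma}U_\beta)$ along $\Gamma$. By induction, every position in the tree appears by its own stage. Stop at the first stage $U$ containing the empty position, and compare the members of $U$ by their stages of entry. This gives a prewellorder $\preceq$ of $U$, with the empty position on the top level, such that
$$\{v\mid v\preceq u\}=\Phi(\{v\mid v\prec u\})\quad\text{for all }u\in U.$$
Let $p\in G$ force these properties of names $\dot U$ and $\dot\preceq$.

Call a position $u$ \emph{settled} if $p$ forces $u\in\dot U$ and decides the assertion $v\mathrel{\dot\preceq}w\mathrel{\dot\preceq}u$ for all positions $v$ and $w$. The settled positions form a class $F$ of $V$. The condition $p$ decides the order on $F$ and forces that $F$ is closed downward under $\dot\preceq$. If the empty position is not settled, then by the displayed equation, $p$ forces that the first level above $F$ is exactly $\Phi(F)\setminus F$. But this is a class of $V$, and so the positions on that level are settled, a contradiction.

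Thus the empty position is settled, and $\preceq$ is a class of $V$, where it is also well-founded. Player I wins in $V$ by always moving down in this order. Until the play reaches $A$, the moves of player II must descend as well.
\end{proof}

Combined with the theorem of Hamkins and Woodin, this shows that a model of $\GBC$ and its tame extensions always agree about open class determinacy. The situation changes higher in the hierarchy. At its top is $\KM$ with \emph{class dependent choice}. This scheme asserts, for each second-order formula $\varphi$ with parameters, that if $\forall\xi\,\forall X\,\exists Y\,\varphi(\xi,X,Y)$, then some $Z\of\Ord\times V$ satisfies $\varphi(\xi,Z\restrict\xi,Z_\xi)$ for all ordinals $\xi$. It implies the class choice scheme (see \cite{GHJ26}).

We need a lemma in the manner of Zarach's union models \cite{Zar82}. By a \emph{Cohen extension} we mean an extension by $\Add(\kappa,1)$.

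\begin{lemma}\label{L.tower}
Let $M_0\of M_1\of\cdots$ be countable transitive models of $\ZFC$ in which $\kappa$ is inaccessible, each a Cohen extension of its predecessor. Then their common $V_\kappa$, with the classes $\mathcal Z=\bigcup_k V_{\kappa+1}^{M_k}$, satisfies $\KM$ and class dependent choice.
\end{lemma}

\begin{proof}
Translate each second-order formula $\varphi$ into a formula $\varphi^*$ of set theory as follows. Keep the atomic formulas and connectives, relativize set quantifiers to $V_\kappa$, and let $(\exists X\,\psi)^*$ say that $\Add(\kappa,1)$ forces $\exists X\of V_\kappa\ \psi^*$. Since $\Add(\kappa,1)$ is weakly homogeneous and isomorphic to its square, every $\varphi^*$ is absolute between a model and its Cohen extensions.

By induction on $\varphi$, for parameters in $M_k$,
$$\langle V_\kappa,\mathcal Z\rangle\models\varphi\iff M_k\models\varphi^*.$$
Indeed, a class witnessing $\exists X\,\psi$ lies in some $M_l$ with $l>k$. This is a Cohen extension of $M_k$, and so $M_k$ satisfies $(\exists X\,\psi)^*$ by homogeneity. Conversely, if $M_k$ satisfies that formula, then $M_{k+1}$ has a witness. Comprehension now follows from separation in $M_k$. The other axioms of $\KM$ pass to the union.

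Suppose that $\forall\xi\,\forall X\,\exists Y\,\varphi(\xi,X,Y)$ holds, with parameters in $M_k$. Then every Cohen extension of $M_k$ satisfies that for all $\xi$ and $X$, a further Cohen extension has a $Y$ with $\varphi^*(\xi,X,Y)$. View $M_{k+1}$ as $M_k[h]$, where $h$ is generic for $\Add(\kappa,\kappa)$. Given $Z\restrict\xi$ in $M_k[h\restrict(1+\xi)]$, choose $Z_\xi$ in $M_k[h\restrict(1+\xi+1)]$ satisfying $\varphi^*(\xi,Z\restrict\xi,Z_\xi)$ there. We always use the least nice name in a fixed well-order from $M_k$, so the recursion below $\xi$ takes place in $M_k[h\restrict(1+\xi)]$. The resulting $Z$ lies in $M_{k+1}$, and it is as required by the absoluteness of $\varphi^*$.
\end{proof}

The following construction codes a real by destroying the stationarity of pieces of a generic partition, and then erases the coding by shooting one more club. Club shooting is used for a different purpose in models of $\KM$ by Gitman, Hamkins and Karagila \cite{GHK21}.

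\begin{theorem}\label{T.KM}
Let $M$ be a countable transitive model of $\ZFC$ with an inaccessible cardinal $\kappa$. Then there is a model $\langle V_\kappa^M,\mathcal Y\rangle$ of $\GBC$ and open class determinacy in which $\Delta^1_1$-comprehension fails, but which has a tame class-forcing extension, with no new sets, satisfying $\KM$ and class dependent choice.
\end{theorem}

\begin{proof}
For finite $F\of\omega$, define $\P_F$ in $M$ as follows. A condition of height $\alpha<\kappa$ consists of a function $d:\alpha+1\to\omega+1$ and, for each $n\in F$, a closed set $c_n\of\alpha+1$ on which $d$ never takes the value $n$. A stronger condition has at least the same height and agrees with these data on $\alpha+1$. This forcing is ${<}\kappa$-closed, since at a limit height $\alpha$ we may put $d(\alpha)=\omega$ and add $\alpha$ to each $c_n$.

The generic filter gives a partition of $\kappa$ into sets $S_m$ for $m\leq\omega$, together with a club $C_n$ disjoint from $S_n$ for each $n\in F$. If $m\in\omega\setminus F$, then $S_m$ is stationary in the extension. To see this, given a name for a club, build a descending $\omega$-sequence of conditions that forces the supremum $\alpha$ of their heights into the club. Then take a lower bound with $d(\alpha)=m$.

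Fix $a\of\omega$ with $a\notin M$, and let $b=\{2n\mid n\in a\}\cup\{2n+1\mid n\notin a\}$. Let $F_k$ consist of the first $k$ elements of $b$. Forgetting a coordinate is a projection from $\P_{F_{k+1}}$ to $\P_{F_k}$. So we may choose $M$-generic filters $G_k\of\P_{F_k}$, each projecting to its predecessor. Let
$$\mathcal Y=\bigcup_k V_{\kappa+1}^{M[G_k]}.$$
Each term of this union satisfies $\GBC$ and open class determinacy, and since the sets do not change, so does the union. In $\mathcal Y$, the class $S_m$ for $m<\omega$ is nonstationary exactly when $m\in b$. Therefore
$$n\in a\iff S_{2n}\text{ is nonstationary}\iff S_{2n+1}\text{ is stationary}.$$
Since $a\notin\mathcal Y$, this is a failure of $\Delta^1_1$-comprehension.

Let $\mathbb S\in\mathcal Y$ consist of the nonempty closed bounded subsets of $S_\omega$, ordered by end-extension. The iteration $\P_{F_k}*\dot{\mathbb S}$ has a dense subset $\mathbb T_k$, consisting of the pairs $(p,\check c)$ in which the height of $p$ is the maximum of $c$ and of every $c_n$. This is a tree. Every descending sequence in it of length less than $\kappa$ has a greatest lower bound, because at a limit height $\alpha$ we must add $\alpha$ to all the closed sets and put $d(\alpha)=\omega$. So $\mathbb S$ is ${<}\kappa$-distributive in every $M[G_k]$. It follows that in $\langle V_\kappa^M,\mathcal Y\rangle$ the forcing $\mathbb S$ is ${<}\Ord$-distributive, and hence is tame and adds no sets.

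Let $C$ be $\mathcal Y$-generic for $\mathbb S$, and write $M_k=M[G_k][C]$. The classes of the extension are $\bigcup_k V_{\kappa+1}^{M_k}$. The model $M_{k+1}$ is an extension of $M_k$ by the quotient forcing, which consists of the conditions in $\mathbb T_{k+1}$ whose projection lies on the generic branch of $\mathbb T_k$. This quotient has size $\kappa$. It is ${<}\kappa$-closed, since projection preserves the greatest lower bounds just described.

Let $n$ be the element of $F_{k+1}\setminus F_k$. A condition of the quotient may be extended to any greater height $\delta\in C\cap\bigcap_{m\in F_k}C_m$ by adding only $\delta$ to $c_n$. These $\kappa$ many extensions are pairwise incompatible, and they also show that the quotient is separative. A separative ${<}\kappa$-closed forcing of size $\kappa$, with an antichain of size $\kappa$ below every condition, is equivalent to $\Add(\kappa,1)$ (see \cite[\S14]{Cum10}). So $M_{k+1}$ is a Cohen extension of $M_k$, and lemma~\ref{L.tower} completes the proof.
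\end{proof}

Theorems \ref{T.down} and \ref{T.KM} establish statement~3 of the main theorem.

\end{document}
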